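\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eqv}{\overset{=}{\longrightarrow}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Spm}{\operatorname{Spm}}
\newcommand{\Rep}{\mathrm{Rep}_{K^{\sigma}}}
\newcommand{\Repfin}{\mathrm{Rep}^{\mathrm{fin}}_{K^{\sigma}}}
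\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Isoc}{\mathrm{Isoc}}
\newcommand{\Isocl}{\mathrm{Isoc}^{\log}}
\newcommand{\FIsoc}{F\text{-}\mathrm{Isoc}}
\newcommand{\PIsoc}{\mathrm{Par}\text{-}\mathrm{Isoc}^{\log}}
\newcommand{\sss}{\text{-}\mathrm{ss}}
\newcommand{\PF}{\mathrm{Par}\text{-}F\text{-}\mathrm{Isoc}^{\log}
  (\ol{X},Z)^{\circ}_{\mathbf{0}\sss}}

\begin{document}
\title{Tame representations and parabolic isocrystals\\ via Kummer coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Shiho's theorem which identifies
$p$-adic representations of the tame fundamental group with semisimply
adjusted parabolic unit-root log convergent $F$-isocrystals. Locally, the
members of such a parabolic object are the graded pieces of one connection
without poles on a Kummer covering, and we apply Crew's equivalence to
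that connection. The proof needs neither overconvergent isocrystals nor
stacks. The same method recovers Shiho's equivalences for stacks and
removes a non-Liouville hypothesis from one of them.
\end{abstract}

\tableofcontents

\section*{Introduction}

On a punctured compact Riemann surface, unitary representations of the
fundamental group are described by parabolic bundles, by a theorem of
Mehta-Seshadri \cite{ms}. When the weights are rational, a parabolic bundle
can be traded for an ordinary bundle on a ramified covering or on a stack
of roots. This point of view was developed by Biswas \cite{biswas},
Iyer-Simpson \cite{is} and Borne \cite{borne}.

For a connected smooth variety $X$ over a perfect field of characteristic
$p>0$, the starting point is Crew's equivalence \cite{crew}
\begin{equation}\label{crew}
G: \Rep(\pi_1(X)) \eqv \FIsoc(X)^{\circ},
\end{equation}
whose target consists of unit-root convergent $F$-isocrystals. Suppose that
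$X$ is the complement of a simple normal crossing divisor $Z$ in a smooth
variety $\ol{X}$, and let $\pi_1^t(X)$ be the quotient of $\pi_1(X)$ which
is tame at the generic points of $Z$. In answer to a question of Weng
\cite{weng}, Shiho \cite{shiho} defined the category $\PF$ of semisimply
adjusted parabolic unit-root log convergent $F$-isocrystals. His main
theorem says that \eqref{crew} induces an equivalence
\begin{equation}\label{main}
\Rep(\pi_1^t(X)) \eqv \PF.
\end{equation}

The proof in \cite{shiho}, which is the only one we know of, first passes
from representations to isocrystals on stacks of roots, by way of quotient
stacks and bisimplicial resolutions. It then compares both these
isocrystals and the parabolic ones with overconvergent isocrystals. It
relies on three substantial theorems: the logarithmic extension theorem
\cite{sigma}, which generalizes work of Kedlaya \cite{kedlaya}, purity for
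overconvergence \cite{purity}, and Tsuzuki's finite monodromy theorem
\cite{tsuzuki}.

We prove \eqref{main} in the same generality without any of these
(Theorem \ref{mainthm}). In particular, $\ol{X}$ may have any dimension and
need not be proper or liftable. What we quote is \eqref{crew},
Zariski-Nagata purity and the standard local description of isocrystals by
connections.

Let us explain the argument. Locally, let $t_1,\dots,t_r$ be equations of
the components of $Z$. A parabolic isocrystal is an increasing family of
modules $E_{\alpha}$ with log connection, which may be indexed by
$(\frac1n\Z)^r$ for some $n$ prime to $p$. We assemble them into the graded
module
\begin{equation}\label{rees}
M=\bigoplus_{\alpha\in(\frac1n\Z/\Z)^r}t^{\alpha}E_{\alpha}
\end{equation}
on the covering obtained by adjoining the $t_i^{1/n}$. The family is
semisimply adjusted exactly when the connection on $M$ has no poles, and
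then its Frobenius structures are exactly the ordinary Frobenius
structures on $M$. Convergence and unit-rootness need only be checked away
from $Z$. Hence Crew's theorem \emph{on the covering} supplies both the
existence and the uniqueness of the extension across $Z$.

Several ingredients have appeared before. Formula \eqref{rees} is the local
form of the correspondence in \cite{biswas}, \cite{is}, \cite{borne}. For
algebraic connections, the absence of poles on a stack of roots was
expressed in terms of residues and weights by Biswas-Majumder-Wong
\cite{bmw} and Loray-Saito-Simpson \cite{lss} on curves, and by
Borne-Laaroussi \cite{bl} in general. Proposition \ref{key}(1) is a version
of their result. Shiho \cite[4.6]{shiho} computes the $E_{\alpha}$ on Kummer
coverings in the liftable case, after he has proved \eqref{main}. That
convergence can be tested on a dense open set goes back to Ogus
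\cite[2.16]{ogus} (see also \cite[2.1]{purity}), and the logarithmic form we
use is stated by Abe-Yu \cite[3.1.6]{ay}. Our contribution is to show that
these elementary facts, with a short argument for Frobenius structures,
suffice for \eqref{main}. We include their proofs.

The paper is arranged as follows. In the first section, we describe
extensions of an isocrystal across $Z$ as submodules. In the second, we
express tameness on Kummer coverings. In the third, we recall Shiho's
definitions and prove \eqref{main}. The fourth section is a complement
which is not needed for \eqref{main}: it treats the equivalences of
\cite{shiho} involving stacks. We do not discuss the results of
\cite[\S\S4--5]{shiho} on $F$-lattices and generic semistability.

\section*{Convention}

We keep the coefficients of \cite{shiho}. Thus $q$ is a power of $p$, $k$ is
a perfect field containing $\F_q$, and $K$ is a complete discretely valued
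field of characteristic zero with valuation ring $O_K$ and residue field
$k$. We fix a lift $\sigma$ to $O_K$ of the $q$-th power map, with fixed
field $K^{\sigma}\subseteq K$. As Crew's theorem requires, $\sigma$ is
understood to fix a uniformizer. (That theorem is the case $Z=\emptyset$ of
\eqref{main}.)

Varieties are separated and of finite type over $k$, and may be
disconnected. For a smooth variety $S$, we write $\Isoc(S)$, $\FIsoc(S)$ and
$\FIsoc(S)^{\circ}$ for convergent isocrystals, convergent $F$-isocrystals
and unit-root ones over $K$. Here unit-root means that all slopes at all
points are zero. We write $\Sm(S)$ for smooth $K^{\sigma}$-sheaves on $S$.
For connected $S$, this is the category $\Rep(\pi_1(S))$ of finite
dimensional continuous representations.

Throughout, $\ol{X}$ is a smooth variety, $Z=Z_1+\dots+Z_r$ is a simple
normal crossing divisor with each $Z_i$ smooth, and $X=\ol{X}\setminus Z$.
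We write $\Isocl(\ol{X},Z)$ for locally free log convergent isocrystals.
An object of $\Sm(X)$ is \emph{tame} if the wild inertia groups at the
generic points of $Z$ act trivially on it. The standard basis of $\Z^r$ is
$e_1,\dots,e_r$. Inequalities and integral parts $[\,\cdot\,]$ of vectors
are taken componentwise.

\section{Log-$\nabla$-modules and their models}

In this section, we state the results we quote and prove two lemmas on
extending isocrystals from $X$ to $\ol{X}$.

\subsection{Models}

A \emph{chart} on $(\ol{X},Z)$, for $\ol{X}$ affine, is an \'etale morphism
$(t_1,\dots,t_d):\ol{X}\to\mathbb{A}^d_k$ such that $Z_i=\{t_i=0\}$ for
$i\le r$. Charts exist Zariski locally, once we omit the $Z_i$ which become
empty. A chart lifts uniquely to a $p$-adic formal scheme $\Spf R$ \'etale
over $\Spf O_K\{t_1,\dots,t_d\}$. There is a unique $\sigma$-linear lift
$\varphi:R\to R$ of the $q$-th power map with $\varphi(t_i)=t_i^q$. Put
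$$
z=t_1\cdots t_r,\quad A=R[1/p],\quad A'=R\{1/z\}[1/p],\quad
\partial_i=\partial/\partial t_i,\quad \theta_i=t_i\partial_i .
$$
We give $A$ and $A'$ the norms with unit balls $R$ and $R\{1/z\}$. Since $z$
is not a zero divisor in $R\otimes k$, the map $A\to A'$ is an isometry.

A \emph{log-$\nabla$-module} is a finite projective $A$-module $E$ with an
integrable log connection, that is, with commuting actions of
$\theta_1,\dots,\theta_r,\partial_{r+1},\dots,\partial_d$ obeying the
Leibniz rule. We norm $E$ as a direct summand of a finite free module. We
use two standard facts.
\begin{enumerate}
\item[(A)] Realization on $\Spm A$ identifies $\Isocl(\ol{X},Z)$ with the
category of log-$\nabla$-modules $E$ such that
\begin{equation}\label{taylor}
\Bigl\|\,t_1^{m_1}\cdots t_r^{m_r}\frac{\partial^m v}{m!}\Bigr\|\,\eta^{|m|}
\lra 0\qquad(m\in\N^d,\ |m|\to\infty)
\end{equation}
for all $v\in E$ and $0<\eta<1$. Here $t_i^{m_i}\partial_i^{m_i}/m_i!$ means
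$\binom{\theta_i}{m_i}$. Realization commutes with pull-back by morphisms of
lifts. In particular, $F^*$ becomes $\varphi^*$.
\item[(B)] A finitely generated $A$-module with an integrable connection
without poles is projective \cite[2.2.3]{berthelot}.
\end{enumerate}
Fact (A) is the description of isocrystals by stratifications
\cite[2.2.7]{crysII}, written in coordinates as in \cite[6.3.4 and the proof
of 6.4.1]{kedlaya}. The log tube of the diagonal is an open unit polydisc
over $\Spm A$, and \eqref{taylor} says that the Taylor series converges on
it. With $r=0$, it describes $\Isoc(\ol{X})$ by $A$-modules and $\Isoc(X)$
by $A'$-modules \cite[2.2.13]{berthelot}. In the presence of a chart, we
identify an isocrystal with its realization.

\begin{definition}
Let $N\in\Isoc(X)$. A model of $N$ is a finitely generated $A$-submodule
$E\subseteq N$ which is stable under
$\theta_1,\dots,\theta_r,\partial_{r+1},\dots,\partial_d$ and for which
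$E\otimes_AA'\to N$ is bijective. It is non-singular if it is stable under
all the $\partial_i$. If $N$ has a Frobenius structure
$\Psi:\varphi^*N\eqv N$, an $F$-model is a non-singular model $E$ with
$\Psi(\varphi^*E)=E$.
\end{definition}

\begin{lemma}\label{model}
Assume given a chart, and let $N\in\Isoc(X)$.
\begin{enumerate}
\item[$(1)$] The extensions of $N$ to $\Isocl(\ol{X},Z)$ $($resp.\ to
$\Isoc(\ol{X}))$ are, up to unique isomorphism, its projective
$($resp.\ non-singular$)$ models. A morphism on $X$ extends if and only if it
maps one model into the other, and then it extends uniquely.
\item[$(2)$] Two non-singular models $M,M'$ with $M[1/z]=M'[1/z]$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a finite projective $A$-module $E$, the map $E\to E\otimes_AA'$ is
an isometry, because $A\to A'$ is one. So every extension is a model, and
the claim on morphisms follows. Conversely, a projective model inherits
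\eqref{taylor} from $N$, by this isometry and $\|t_i\|\le1$. A non-singular
model is projective by (B), and it inherits \eqref{taylor} with $r=0$.

(2) The module $(M+M')/M$ is projective by (B) and is killed by a power of
$z$. So it is zero, and the same holds for $(M+M')/M'$.
\end{proof}

\subsection{Unit-root $F$-isocrystals}

Let $S$ be a smooth variety and let $U\subseteq S$ be dense and open. The
remaining results we quote are these.
\begin{enumerate}
\item[(C)] (Crew \cite[2.1]{crew}.) There is an equivalence
$G:\Sm(S)\to\FIsoc(S)^{\circ}$ which commutes with pull-backs. On an affine
formal lift of $S$ with a lift of Frobenius, $G(V)$ is by construction
$L[1/p]$, where $L$ is a finite projective module stable under Frobenius.
\item[(D)] (\cite[V 8.2, X 3.1]{sga1}.) The restriction $\Sm(S)\to\Sm(U)$ is
fully faithful. An object of $\Sm(U)$ extends to $S$ if and only if the
inertia groups at the codimension one points of $S$ outside $U$ act
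trivially on it.
\end{enumerate}

\begin{lemma}\label{unit}
\begin{enumerate}
\item[$(1)$] The restriction $\FIsoc(S)^{\circ}\to\FIsoc(U)^{\circ}$ is fully
faithful, and $G(V)$ is in its essential image if and only if $V$ extends
to $S$.
\item[$(2)$] An object of $\FIsoc(\ol{X})$ which is unit-root on $X$ is
unit-root.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is (C) and (D) combined. Assertion (2) is a case of the
specialization theorem for Newton polygons \cite[2.1]{crewsp}, but it has a
direct proof. We may assume given a chart. Let $M$ be the object, and write
$M\otimes_AA'=L[1/p]$ as in (C). The $R$-module $M\cap L$ is stable under
Frobenius and spans $M$ over $K$. It is bounded in $M$, since
$M\to M\otimes_AA'$ is an isometry. So it is finitely generated.

Let $x$ be a point of $\ol{X}$ with values in a perfect field $l$. Sending
each $t_i$ to the Teichm\"uller lift of $t_i(x)$ lifts $x$ to a homomorphism
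$R\to W(l)\otimes_{W(k)}O_K$ which commutes with Frobenius. The image of
$M\cap L$ generates a Frobenius-stable lattice in the fiber of $M$ at $x$.
So the slopes at $x$ are $\ge0$. The same argument for the dual of $M$ shows
that they are $\le0$.
\end{proof}

\section{Kummer coverings}

In this section, we assume given a chart. For $n$ prime to $p$, let
$\ol{X}_n\to\ol{X}$ be the covering obtained by adjoining $s_i=t_i^{1/n}$
for $i\le r$, and let $X_n$ be the inverse image of $X$. Then
$(s_1,\dots,s_r,t_{r+1},\dots,t_d)$ is a chart on $\ol{X}_n$, whose Frobenius
lift extends $\varphi$. Put $\Lambda=(\frac1n\Z)^r$ and
$t^{\alpha}=\prod_is_i^{n\alpha_i}$ for $\alpha\in\Lambda$. On $\ol{X}_n$,
the ring $A$ is replaced by
$B=\bigoplus_{\alpha\in\Lambda/\Z^r}t^{\alpha}A$. The pull-back of
$N\in\Isoc(X)$ to $X_n$ is the graded module
$N_B=N\otimes_AB=\bigoplus_{\alpha\in\Lambda/\Z^r}t^{\alpha}N$, on which
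\begin{equation}\label{theta}
s_i\frac{\partial}{\partial s_i}(t^{\alpha}v)
=n\,t^{\alpha}(\theta_i+\alpha_i)v\qquad(v\in N,\ i\le r).
\end{equation}

The next lemma is a form of Abhyankar's lemma. It is used in
\cite[\S2.2]{shiho} too.

\begin{lemma}\label{abh}
An object $V$ of $\Sm(X)$ is tame if and only if $V|_{X_n}$ extends to
$\ol{X}_n$ for some $n$ prime to $p$.
\end{lemma}

\begin{proof}
Let $I$ be the inertia group at a generic point of $Z$, with tame quotient
$I^t\cong\prod_{\ell\ne p}\Z_{\ell}$. The inertia group of $\ol{X}_n$ above
this point is the inverse image $I_n$ of $nI^t$. By (D), $V|_{X_n}$ extends
if and only if all the $I_n$ act trivially, and this implies tameness.
Conversely, let $V$ be tame and choose a stable lattice in it. The image of
$I^t$ meets the first congruence subgroup trivially, since the latter is
pro-$p$. So the image is finite, of order prime to $p$. Take for $n$ the
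product of these orders over the generic points of $Z$.
\end{proof}

\begin{proposition}\label{kummer}
Let $V,V'\in\Sm(X)$ and put $N=G(V)$, $N'=G(V')$.
\begin{enumerate}
\item[$(1)$] $V$ is tame if and only if $N_B$ has an $F$-model for some $n$
prime to $p$.
\item[$(2)$] If $M\subseteq N_B$ and $M'\subseteq N'_B$ are $F$-models, every
morphism $N\to N'$ of $F$-isocrystals maps $M$ into $M'$.
\item[$(3)$] Every $F$-model $M$ of $N_B$ is a graded submodule.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas \ref{model}(1) and \ref{unit}(2), the $F$-models of $N_B$ are its
extensions to $\FIsoc(\ol{X}_n)^{\circ}$. So (1) and (2) follow from Lemmas
\ref{unit}(1) and \ref{abh}.

For (3), consider the projection and the action
$\mu_n^r\times\ol{X}_n\rightrightarrows\ol{X}_n$. The source is \'etale over
$\ol{X}_n$, with ring $K[\Lambda/\Z^r]\otimes_KB$, and the action is given by
$t^{\alpha}a\mapsto\chi_{\alpha}\otimes t^{\alpha}a$ for $a\in A$, where the
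$\chi_{\alpha}$ are the basis of the group ring. The two maps have the same
composite to $\ol{X}$. So the two pull-backs of $M$ are unit-root extensions
of the same $F$-isocrystal $K[\Lambda/\Z^r]\otimes_KN_B$, and they are equal
by Lemma \ref{unit}(1). The first is $K[\Lambda/\Z^r]\otimes_KM$. The second
is generated by the elements $\sum_{\alpha}\chi_{\alpha}\otimes x_{\alpha}$,
where $x\in M$ has homogeneous components $x_{\alpha}$. Hence every
$x_{\alpha}$ lies in $M$.
\end{proof}

\section{Parabolic log convergent isocrystals}

In this section, we prove the equivalence \eqref{main}. First we recall the
definitions from \cite[3.2--3.4]{shiho}.

Let $\cO(Z_i)\in\Isocl(\ol{X},Z)$ be the extension of the trivial isocrystal
which is $t_i^{-1}A$ on each chart, and put $\cE(Z_i)=\cE\otimes\cO(Z_i)$.
The \emph{residue} of a log-$\nabla$-module $E$ along $Z_i$ is the operator
$\theta_i$ on $E/t_iE$. For $T\subseteq\Z_p$, we say that a $K$-linear
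operator is \emph{of type} $T$ if it is killed by a monic polynomial with all
its roots in $T$, and \emph{semisimple of type} $T$ if these roots can be
taken to be simple. Both properties pass to subquotients. For the residue
of an isocrystal they are Zariski local. They do not depend on the lift,
because two lifts of an affine pair $(\ol{X},Z)$ are isomorphic, and an
isomorphism identifies the realizations and their residues.

\begin{definition}[Shiho]\label{par}
A parabolic log convergent isocrystal on $(\ol{X},Z)$ is an inductive system
$(\cE_{\alpha})_{\alpha\in\Z_{(p)}^r}$ in $\Isocl(\ol{X},Z)$ with the
following two properties.
\begin{enumerate}
\item[{\rm(a)}] For each $i$, there is an isomorphism of systems
$(\cE_{\alpha+e_i})_{\alpha}\cong(\cE_{\alpha}(Z_i))_{\alpha}$ which turns
$\cE_{\alpha}\to\cE_{\alpha+e_i}$ into the natural map
$\cE_{\alpha}\to\cE_{\alpha}(Z_i)$.
\item[{\rm(b)}] For some $n$ prime to $p$, which we call a level, all the maps
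$\cE_{[n\alpha]/n}\to\cE_{\alpha}$ are isomorphisms.
\end{enumerate}
It is semisimply adjusted if, for all $\alpha$ and $i$, the residue of
$\cE_{\alpha}$ along $Z_i$ is semisimple of type
$J(\alpha_i):=[-\alpha_i,-\alpha_i+1)\cap\Z_{(p)}$. A Frobenius structure on
it is an isomorphism of ind-objects
$\varinjlim_{\alpha}F^*\cE_{\alpha}\eqv\varinjlim_{\alpha}\cE_{\alpha}$.
\end{definition}

Any multiple of a level which is prime to $p$ is again a level. For
$\alpha\le\beta$, choose $m\in\N^r$ with $\beta\le\alpha+m$. In the sequence
$\cE_{\alpha}\to\cE_{\beta}\to\cE_{\alpha+m}\to\cE_{\beta+m}$, any two
consecutive arrows compose to an isomorphism on $X$, by (a). So all
transition maps are isomorphisms on $X$, and the system restricts to a
single object $\cN\in\Isoc(X)$. We call it a \emph{parabolic extension} of
$\cN$. For the same reason, $\cE_{\alpha}$ is independent of $\alpha_i$ away
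from $Z_i$, so we may omit the empty $Z_i$ when we localize.

Restriction to $X$ is faithful by Lemma \ref{model}(1). Hence a Frobenius
structure is the same as an isomorphism $\Psi:F^*\cN\to\cN$ with the
following property:
\begin{equation}\label{ind}
\begin{gathered}
\text{for each $\alpha$, there is $\beta$ such that $\Psi$ and $\Psi^{-1}$
extend to}\\
F^*\cE_{\alpha}\to\cE_{\beta}\quad\text{and}\quad
\cE_{\alpha}\to F^*\cE_{\beta}.
\end{gathered}
\end{equation}
The objects of $\PF$ are the semisimply adjusted systems with a Frobenius
structure for which $(\cN,\Psi)$ is unit-root. (In \cite{shiho}, the last
condition is put on the induced overconvergent $F$-isocrystal, where by
definition it means the same.) Morphisms are maps of inductive systems
compatible with Frobenius. Equivalently, they are morphisms of
$F$-isocrystals on $X$ which extend to $\cE_{\alpha}\to\cE'_{\alpha}$ for
every $\alpha$.

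Now assume given a chart. By Lemma \ref{model}(1), a parabolic extension of
level $n$ of $N\in\Isoc(X)$ is a family $(E_{\alpha})_{\alpha\in\Lambda}$ of
projective models of $N$ such that
\begin{equation}\label{family}
E_{\alpha-e_i}=t_iE_{\alpha},\qquad
E_{\alpha}\subseteq E_{\beta}\ \text{ for }\alpha\le\beta .
\end{equation}
The other members are $E_{\beta}=E_{[n\beta]/n}$ for $\beta\in\Z_{(p)}^r$.
The $E_{\alpha}$ are finitely generated and their union is $E_0[1/z]$, so
\eqref{ind} reads
\begin{equation}\label{mero}
\Psi(\varphi^*E_0)[1/z]=E_0[1/z].
\end{equation}

\begin{proposition}\label{key}
Assume given a chart. Let $N\in\Isoc(X)$ and let $n$ be prime to $p$.
\begin{enumerate}
\item[$(1)$] The formulas
$$
M=\bigoplus_{\alpha\in\Lambda/\Z^r}t^{\alpha}E_{\alpha},\qquad
E_{\alpha}=N\cap t^{-\alpha}M
$$
define a bijection between the semisimply adjusted parabolic extensions of
$N$ of level $n$ and the graded non-singular models of $N_B$.
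\item[$(2)$] Under this bijection, a Frobenius structure $\Psi$ on $N$
satisfies \eqref{mero} if and only if $M$ is an $F$-model.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The formulas match graded $B$-submodules of $N_B$ with families of
$A$-submodules of $N$ satisfying \eqref{family}. Indeed, the first condition
in \eqref{family} says that $t^{\alpha}E_{\alpha}$ depends only on $\alpha$
modulo $\Z^r$, and the second says that $s_iM\subseteq M$ for all $i$. By
\eqref{theta}, $M$ is a model if and only if all the $E_{\alpha}$ are models.
In that case, put $Q_{\alpha,i}=E_{\alpha}/E_{\alpha-e_i/n}$, so that
\begin{equation}\label{gr}
M/s_iM=\bigoplus_{\alpha\in\Lambda/\Z^r}t^{\alpha}Q_{\alpha,i}.
\end{equation}
Now $M$ is non-singular if and only if $s_i\partial/\partial s_i$ kills
$M/s_iM$ for all $i\le r$. By \eqref{theta}, this means that
\begin{equation}\label{scalar}
\theta_i=-\alpha_i\ \text{ on }Q_{\alpha,i}\qquad(\alpha\in\Lambda,\ i\le r).
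\end{equation}

Suppose that \eqref{scalar} holds. By (B), $M$ is projective over $B$, hence
over $A$, and so the $E_{\alpha}$ are projective. Let $\beta\in\Z_{(p)}^r$
and $\alpha=[n\beta]/n$. The module
$E_{\beta}/t_iE_{\beta}=E_{\alpha}/E_{\alpha-e_i}$ has a filtration with
quotients $Q_{\alpha-je_i/n,\,i}$ for $0\le j<n$. So it is killed by
$\prod_{j=0}^{n-1}(\theta_i+\alpha_i-j/n)$. The numbers $-\alpha_i+j/n$ are
distinct, and they lie in $J(\beta_i)$ since
$\alpha_i\le\beta_i<\alpha_i+1/n$. Thus the family is semisimply adjusted.

Conversely, suppose that the family is semisimply adjusted, and fix
$\alpha\in\Lambda$ and $i$. For $c\in[0,1)\cap\Z_{(p)}$ and
$\beta=\alpha+ce_i$, we have
$$
t_iE_{\beta}=E_{\beta-e_i}\subseteq E_{\alpha-e_i/n}\subseteq E_{\alpha}
\subseteq E_{\beta},
$$
because $[n(c-1)]\le-1$. So $Q_{\alpha,i}$ is a subquotient of
$E_{\beta}/t_iE_{\beta}$, and $\theta_i$ is semisimple of type
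$J(\alpha_i+c)$ on it for every such $c$. Its minimal polynomial therefore
has simple roots, all in $\bigcap_cJ(\alpha_i+c)=\{-\alpha_i\}$. This is
\eqref{scalar}.

(2) Both $M$ and $M'=\Psi(\varphi^*M)$ are non-singular models of $N_B$, and
$$
M[1/z]=E_0[1/z]\otimes_AB,\qquad M'[1/z]=\Psi(\varphi^*E_0)[1/z]\otimes_AB .
$$
So \eqref{mero} is equivalent to $M[1/z]=M'[1/z]$. Since
$z=(s_1\cdots s_r)^n$, Lemma \ref{model}(2) on $\ol{X}_n$ shows that this is
equivalent to $M=M'$.
\end{proof}

\begin{theorem}[Shiho]\label{mainthm}
The restriction functor
$$\PF\lra\FIsoc(X)^{\circ}$$
is fully faithful, and $G(V)$ is in its essential image if and only if $V$ is
tame. Thus, for connected $X$, Crew's functor induces the equivalence
\eqref{main}.
\end{theorem}

\begin{proof}
First assume given a chart. By Propositions \ref{key} and \ref{kummer}(3),
the objects of level $n$ on the left which extend $N=G(V)$ correspond
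bijectively to the $F$-models of $N_B$. So Proposition \ref{kummer}(1) gives
the essential image. Given two objects, choose a common level. By
Proposition \ref{kummer}(2), any morphism $N\to N'$ between their
restrictions maps $M$ into $M'$. Hence it maps
$E_{\alpha}=N\cap t^{-\alpha}M$ into $E'_{\alpha}$ for all $\alpha$. This
proves full faithfulness.

In general, cover $\ol{X}$ by finitely many affine open sets with charts.
Their intersections also have charts. A morphism on $X$ extends uniquely
over each of these sets, and the extensions glue, so the functor is fully
faithful. If $G(V)$ is in the essential image, then $V$ is tame, because
tameness is local on $\ol{X}$. If $V$ is tame, then $G(V)$ extends over each
member of the covering. By full faithfulness, the extensions are uniquely
isomorphic on intersections, so they glue to a system $(\cE_{\alpha})$. The
isomorphisms in Definition \ref{par}(a) glue too, since they are determined
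on $X$. The residue condition is local. Definition \ref{par}(b) and
\eqref{ind} hold because the covering is finite. So $(\cE_{\alpha})$ is the
required object.
\end{proof}

\section{Isocrystals on stacks}

In this section, we deduce the equivalences \cite[(0.7)--(0.9), 3.6]{shiho}.
On a Deligne-Mumford stack, we regard a (log) convergent ($F$-)isocrystal as
an object on an \'etale atlas with a descent datum. This agrees with the
definition in \cite{shiho} by \'etale descent (\cite[4.4]{ogus},
\cite[5.1.7]{crysI}).

For $n$ prime to $p$, let $(\ol{X},Z)^{1/n}$ be the stack of $n$-th roots of
the $Z_i$. Over a chart it is $[\ol{X}_n/\mu_n^r]$ (see \cite{borne}), and its
log structure is given by $s_1\cdots s_r=0$. For connected $X$, let $\cG_X$ be
the directed set of finite \'etale Galois coverings $Y\to X$ inside a fixed
separable closure of $k(X)$, and let $\cG^t_X$ be the subset of tame ones.
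Let $G_Y$ be the Galois group, and let $\ol{Y}^{\sm}$ be the smooth locus of
the normalization of $\ol{X}$ in $Y$. Finally, $\Repfin(\pi_1(X))$ consists of
the representations for which the inertia groups at the generic points of
$Z$ have finite image.

\begin{theorem}[Shiho]
For connected $X$, Crew's functor induces equivalences
\begin{align*}
\Repfin(\pi_1(X))&\eqv
\varinjlim_{Y\in\cG_X}\FIsoc([\ol{Y}^{\sm}/G_Y])^{\circ},\\
\Rep(\pi_1^t(X))&\eqv
\varinjlim_{Y\in\cG^t_X}\FIsoc([\ol{Y}^{\sm}/G_Y])^{\circ},\\
\Rep(\pi_1^t(X))&\eqv
\varinjlim_{(n,p)=1}\FIsoc((\ol{X},Z)^{1/n})^{\circ}.
\end{align*}
\end{theorem}

\begin{proof}
Each stack $\cS$ in the statement is smooth and contains $X$ as a dense open
substack. Apply Lemma \ref{unit}(1) to an \'etale atlas $S$ and to its double
and triple products over $\cS$. We find that
$\FIsoc(\cS)^{\circ}\to\FIsoc(X)^{\circ}$ is fully faithful, and that $G(V)$
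is in the essential image if and only if the pull-back of $V$ extends to $S$.
By (D), these images increase with $Y$ and with $n$ (ordered by
divisibility). The transition functors are the inclusions, so each limit is
their union. The third equivalence is now Lemma \ref{abh}.

The scheme $\ol{Y}^{\sm}$ contains all codimension one points of the
normalization. So $V|_Y$ extends to it if and only if $I\cap\pi_1(Y)$ acts
trivially for every inertia group $I$ along $Z$. In that case each $I$ has
finite image, and $V$ is tame if $Y$ is. Conversely, suppose that each $I$
has finite image, which holds for tame $V$ by the proof of Lemma \ref{abh}.
A sufficiently deep congruence subgroup meets all these images trivially.
Its inverse image in $\pi_1(X)$ defines a suitable $Y$, which is tame if $V$
is.
\end{proof}

Next let $\Sigma=\prod_{i=1}^r\Sigma_i\subseteq\Z_p^r$. Let
$\PIsoc(\ol{X},Z)_{\Sigma}$ be the category of parabolic log convergent
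isocrystals such that the residue of $\cE_{\alpha}$ along $Z_i$ is of type
$\Sigma_i+J(\alpha_i)$ for all $\alpha$ and $i$. Let
$\Isocl((\ol{X},Z)^{1/n})_{n\Sigma}$ be the category of locally free log
convergent isocrystals whose residue along $s_i=0$ is of type $n\Sigma_i$ for
all $i$. We add ``ss'' to the subscript when the residues are also
semisimple. The following theorem is proved in \cite[3.6]{shiho} under the
further hypothesis that all elements of $\Sigma_i-\Sigma_i+\Z_{(p)}$ are
$p$-adically non-Liouville.

\begin{theorem}
Assume that, for each $i$, no two distinct elements of $\Sigma_i$ differ by a
rational number. Then there is an equivalence, compatible with restriction
to $X$,
$$
\varinjlim_{(n,p)=1}\Isocl((\ol{X},Z)^{1/n})_{n\Sigma(\sss)}\eqv
\PIsoc(\ol{X},Z)_{\Sigma(\sss)}.
$$
\end{theorem}

\begin{proof}
Fix $n$ and assume given a chart. By Lemma \ref{model}(1), an object $\cM$ on
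$[\ol{X}_n/\mu_n^r]$ consists of $N\in\Isoc(X)$ and a projective model $M$ of
$N_B$ whose two pull-backs to $\mu_n^r\times\ol{X}_n$ agree. By the
description of these pull-backs in the proof of Proposition \ref{kummer}(3),
they agree if and only if $M$ is graded.

As in Proposition \ref{key}, graded models $M$ correspond to families of
models satisfying \eqref{family}. If $M$ is projective, so are the
$E_{\alpha}$. Conversely, if the $E_{\alpha}$ are projective, then $M$ is
projective over $A$. Since $B$ is finite and flat over $A$, the module $M$
then has maximal depth at each maximal ideal of the regular ring $B$. So it
is projective by the Auslander-Buchsbaum formula. Thus the extensions of $N$
to the stack correspond to its parabolic extensions of level $n$, and a
morphism on $X$ extends on one side if and only if it extends on the other.

By \eqref{theta} and \eqref{gr}, the residue condition on $M$ says that
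$\theta_i$ is (semisimple) of type $\Sigma_i-\alpha_i$ on every
$Q_{\alpha,i}$. The hypothesis on $\Sigma$ implies that the sets
$\Sigma_i-\alpha_i+j/n$ for $0\le j<n$ are disjoint, and that
$$
\bigcap_{c\in[0,1)\cap\Z_{(p)}}\bigl(\Sigma_i+J(\alpha_i+c)\bigr)
=\Sigma_i-\alpha_i .
$$
So the filtration and the subquotients used after \eqref{scalar} show that
this condition is equivalent to the residue condition on the family.

The correspondence commutes with shrinking $\ol{X}$ and does not depend on
the chart. Indeed, for $\alpha\in\Lambda$, the formula
$E_{\alpha}=N\cap t^{-\alpha}M$ says that $\cE_{\alpha}$ is the largest
extension of $N$ whose pull-back to the stack is contained in the twist
$\cM(\sum_i\alpha_iZ_i)$. Hence the local equivalences glue. Finally,
pull-back from $n$ to a multiple $n'$ replaces $M$ by
$\bigoplus_{\gamma}t^{\gamma}M$, where $\gamma$ runs through
$(\frac1{n'}\Z\cap[0,\frac1n))^r$. This gives the same parabolic object, so
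we may pass to the limit.
\end{proof}

\end{document}
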